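\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathrm{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}

\title{Betti numbers of o-minimal arrangements without perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C45, 03C64, 14P25}

\begin{document}

\begin{abstract}
A theorem of Basu states that when $n$ members of a fixed definable family in an o-minimal structure divide a definable set of dimension $k'$ into cells, the $i$-th Betti numbers of the cells add up to $O(n^{k'-i})$. We give a short proof, consisting of one triangulation and an induction governed by Pascal's rule. It uses no tubular neighbourhoods or small parameters, and the sets need not be closed. The same induction gives the bound $O(n^{k'})$ for the Betti numbers of an arbitrary Boolean combination of the sets, without the approximation theorems of Gabrielov and Vorobjov.
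\end{abstract}

\maketitle

\section{Introduction}

Many arguments in discrete geometry need to know how complicated the pieces cut out by $n$ simple sets can be. The dimension and the kind of set are fixed, the complexity of a piece is measured by its Betti numbers, and one asks for the rate of growth in $n$. The answer is known for every family of sets definable in an o-minimal structure. Our purpose is to give it a simpler proof.

\subsection{Known bounds in the semi-algebraic and o-minimal cases}

Consider $n$ polynomials of bounded degree on a fixed real variety of dimension $k'$. Basu, Pollack and Roy \cite{BPR} showed that the $i$-th Betti numbers of the realizations of their sign conditions add up to $O(n^{k'-i})$. The main theorem of Basu's paper \cite{Basu} (Theorem~2.2 there, which generalizes Theorem~2.1) gives the same estimate for the cells determined by $n$ fibers of a closed definable set $T$ on a closed definable set $V$ of dimension $k'$. It holds in any o-minimal structure over any real closed field.

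For a Boolean combination of the fibers, intersected with $V$, \cite[Theorem~2.3]{Basu} bounds the sum of the Betti numbers by $O(n^{k'})$ if no negations occur. In general it gives $O(n^{2k'})$, by adapting a construction from \cite{GV05}. As is remarked in \cite{Basu}, a later construction of Gabrielov and Vorobjov \cite{GV09} lowers the second exponent to $k'$.

\subsection{Earlier proofs and the present one}

Cells are usually neither open nor closed, and the proof in \cite{Basu} begins by moving them apart. It has three steps.
\begin{enumerate}
\item For $1\gg\eps_1\gg\eps_2>0$, the annulus $\{\eps_2<\operatorname{dist}(\x,S_j)<\eps_1\}$ around each fiber $S_j$ is removed from $V$, which at this stage is closed and bounded. Two applications of Hardt triviality and an argument with paths show that each cell is homotopy equivalent to a component of what remains.
\item A Mayer--Vietoris inequality from \cite{BPR} reduces the problem to unions of at most $k'$ complements of annuli.
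\item The Betti numbers of these unions are bounded uniformly in the fibers and the radii.
\end{enumerate}
Perturbation is also the basis of \cite{BPR} and of later treatments such as \cite{Clutha,BP}. The number of non-empty membership patterns can be bounded in other ways (see \cite{ADHMS}), but we know of no earlier proof of the bound on Betti numbers that avoids perturbation.

Our observation is that in a suitable triangulation the cells can be moved apart by deleting simplices. Let $E_j$ consist of the simplices whose vertices lie all inside $S_j$ or all outside $S_j$. This is a subcomplex, and for \emph{every} set $J$ of indices, $\bigcap_{j\in J}E_j$ has the homotopy type of the disjoint union of the cells determined by $(S_j)_{j\in J}$. The triangulation may be very large, but its size never enters. Step~(1) is thus replaced by one explicit retraction, and step~(3) concerns only the original sets. For step~(2) we use a short induction, which we give in full.

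The other ingredients are not new. The retraction in Lemma~\ref{lem:model} is classical (compare \cite[Chapter~8]{Dries}), and flags of simplices are used to model arbitrary definable sets in \cite{GV09}. Proposition~\ref{prop:pascal} is a relative variant of the inequality from \cite{BPR}. Its proof follows the deletion and restriction pattern familiar from hyperplane arrangements and from the Sauer--Shelah lemma \cite{Sauer}.

\subsection{Arrangements over an o-minimal structure}

Fix an o-minimal structure over a real closed field $\R$; see \cite{Dries,Coste} for background. \emph{Connected} will mean definably connected. We write $[n]=\{1,\ldots,n\}$.

\begin{definition}
Let $T\subset\R^{k+\ell}$ and $V\subset\R^k$ be definable. A \emph{$T$-family} is a sequence $\A=(S_1,\ldots,S_n)$ of sets of the form
\[
T_\y=\{\x\in\R^k \mid (\x,\y)\in T\},\qquad \y\in\R^\ell .
\]
The \emph{pattern} of a point $\x\in V$ is $\lambda(\x)=\{j\in[n]\mid \x\in S_j\}$. The sets $\{\x\in V\mid\lambda(\x)=I\}$, for $I\subset[n]$, are the \emph{basic $(\A,V)$-sets}, and any union of them is an \emph{$(\A,V)$-set}. A \emph{cell} is a connected component of a non-empty basic set, and $\CC(\A,V)$ is the set of cells. For $J\subset[n]$ we put $\A_J=(S_j)_{j\in J}$.
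\end{definition}

Homology is unreduced, with coefficients in a fixed field. For $\R=\mathbb{R}$ it is singular homology, and in general it is o-minimal singular homology \cite{EW}. We use only that it is invariant under definable homotopy equivalence, is additive over connected components, and equals simplicial homology on finite simplicial complexes. With rational coefficients it therefore gives the Betti numbers of \cite{Basu}. We write $b_i$ for the $i$-th Betti number and $b=\sum_i b_i$.

\subsection{Known properties}

We rely on two textbook theorems, both of which are also used in \cite{Basu}. Neither contains any estimate in terms of $n$.

\begin{theorem}[Triangulation {\cite[Chapter~8, (2.9)]{Dries}}]
\label{the:triangulation}
Let $X_1,\ldots,X_n$ be definable subsets of a definable set $V$. There are a finite simplicial complex $K$ over $\R$ and a definable homeomorphism from $V$ onto a union of open simplices of $K$, which maps each $X_j$ onto a union of open simplices.
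\end{theorem}

\begin{theorem}[Finiteness of topological types {\cite[Chapter~9]{Dries}}]
\label{the:finite}
If $Z\subset\R^{k+m}$ is definable, then its fibers $Z_{\mathbf z}\subset\R^k$, $\mathbf z\in\R^m$, fall into finitely many classes under definable homeomorphism.
\end{theorem}

For each $m\le\dim V$ and each collection $\Sigma$ of subsets of $[m]$, apply Theorem~\ref{the:finite} to the definable set
\[
\bigl\{(\x,\y_1,\ldots,\y_m)\bigm| \x\in V,\ \{j\mid(\x,\y_j)\in T\}\in\Sigma\bigr\}.
\]
There are finitely many pairs $(m,\Sigma)$, and $b$ is finite on every definable set (by Lemma~\ref{lem:model}, for instance). Hence there is a constant $B=B(T,V)$ such that
\begin{equation}
\label{eqn:B}
b(X)\le B
\end{equation}
whenever $X$ is an $(\A',V)$-set for a $T$-family $\A'$ with at most $\dim V$ members.

\section{Main results}

From now on $T\subset\R^{k+\ell}$ and $V\subset\R^k$ are definable sets, not necessarily closed or bounded, with $V\ne\emptyset$ and $\dim V=k'$. The constant $B$ is the one in \eqref{eqn:B}.

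\subsection{Combinatorial and topological complexity of arrangements}

\begin{theorem}
\label{the:main}
Let $\A$ be a $T$-family with $n\ge1$ members. Then for $0\le i\le k'$,
\[
\sum_{D\in\CC(\A,V)}b_i(D)\;\le\;2^{k'-i}B\sum_{j=0}^{k'-i}2^j\binom nj\;\le\;C\cdot n^{k'-i},
\]
where $C=2^{k'+3}B$ depends only on $T$ and $V$. In particular, there are at most $C\cdot n^{k'}$ cells.
\end{theorem}

Each cell has $b_0=1$, so summing over $1\le i\le k'$ gives the following.

\begin{corollary}
\label{cor:cells}
The Betti numbers of any $m$ distinct cells add up to at most $m+k'C\cdot n^{k'-1}$.
\end{corollary}

For closed $T$ and $V$, Theorem~\ref{the:main} is \cite[Theorem~2.2]{Basu}. For $V=\R^k$, the theorem and the corollary give the two parts of \cite[Theorem~2.1]{Basu}.

\subsection{Topological complexity of Boolean combinations}

\begin{theorem}
\label{the:boolean}
There is a constant $c$, depending only on $k'$, such that for every $T$-family $\A$ with $n\ge1$ members and every $(\A,V)$-set $X$,
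\[
b(X)\le cB\cdot n^{k'} .
\]
\end{theorem}

This contains both parts of \cite[Theorem~2.3]{Basu}, with the improved exponent that comes from \cite{GV09}. It is not needed for Theorem~\ref{the:main}.

\section{Proofs of the main results}

Fix a $T$-family $\A=(S_1,\ldots,S_n)$.

\subsection{A simplicial model}

\begin{lemma}
\label{lem:model}
There is a finite simplicial complex $L$ of dimension at most $k'$, whose vertices are points of $V$, with the following property. Every $(\A,V)$-set $X$ is definably homotopy equivalent to the subcomplex $L[X]$ formed by the simplices with all vertices in $X$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{the:triangulation} to the sets $S_j\cap V$, and identify $V$ with its image. Then every $(\A,V)$-set is a union of open simplices of $K$. Let $v_\sigma$ be the barycenter of the open simplex $\sigma$. The simplices of the barycentric subdivision of $K$ have vertex sets $\{v_{\sigma_0},\ldots,v_{\sigma_q}\}$, where each $\sigma_p$ is a proper face of $\sigma_{p+1}$. Let $L$ consist of those with all vertices in $V$. For these, $q\le\dim\sigma_q\le k'$.

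A convex combination of $v_{\sigma_0},\ldots,v_{\sigma_q}$ whose last coefficient is positive lies in $\sigma_q$. It therefore lies in $X$ if and only if $v_{\sigma_q}$ does. In particular, the realization $|L[X]|$ is contained in $X$.

Each $\x\in X$ is, in a unique way, such a combination $\sum_{p=0}^q t_pv_{\sigma_p}$ with all $t_p>0$, and then $v_{\sigma_q}\in X$. Put
\[
\rho(\x)=\frac{\sum_{p\,:\,v_{\sigma_p}\in X}t_p\,v_{\sigma_p}}{\sum_{p\,:\,v_{\sigma_p}\in X}t_p}.
\]
The denominator is positive and barycentric coordinates are continuous, so $\rho$ is a continuous definable retraction of $X$ onto $|L[X]|$. The last coefficient stays positive along the segment from $\x$ to $\rho(\x)$, so this segment lies in $X$. The straight-line homotopy is thus a deformation retraction.
\end{proof}

\subsection{Inequalities for relative complexes}

A \emph{relative complex} is a set of simplices $Q=L'\setminus L''$, where $L''\subset L'$ are subcomplexes of $L$. Its Betti numbers are those of the chain complex $C_*(Q)=C_*(L')/C_*(L'')$. This complex has basis $Q$, and its boundary map is the usual one with the faces outside $Q$ omitted, so it depends only on $Q$.

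If $E$ is a subcomplex of $L$, then $Q\cap E$ and $Q\setminus E$ are relative complexes, and
\[
0\to C_*(Q\cap E)\to C_*(Q)\to C_*(Q\setminus E)\to0
\]
is exact. The long exact homology sequence gives
\begin{align}
b_i(Q\cap E)&\le b_i(Q)+b_{i+1}(Q\setminus E),\label{eqn:sub}\\
b(Q\setminus E)&\le b(Q)+b(Q\cap E),\label{eqn:quot}\\
b(Q)&\le b(Q\cap E)+b(Q\setminus E).\label{eqn:mid}
\end{align}

\begin{proposition}
\label{prop:pascal}
Let $Q$ be a relative complex and let $E_1,\ldots,E_n$ be subcomplexes of $L$. For $J\subset[n]$ put $Q_J=Q\cap\bigcap_{j\in J}E_j$, so that $Q_\emptyset=Q$. Let $i\ge0$ and $M\geq 0$, and suppose that $b(Q_J)\le M$ whenever $|J|\le k'-i$. Then
\[
b_i(Q_{[n]})\le M\sum_{j=0}^{k'-i}2^j\binom nj .
\]
For $n\ge1$ the right-hand side is at most $8M\cdot n^{k'-i}$.
\end{proposition}

\begin{proof}
Keeping $L$ fixed, we use induction on the number $n$ of subcomplexes, for all $Q$, $i$ and $M$ at once. If $i>k'$ both sides vanish, since $L$ has no $i$-simplices. If $i\le k'$ and $n=0$, the claim follows from the hypothesis.

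Otherwise let $Q'=Q\setminus E_n$. For $J\subset[n-1]$ we have $Q'_J=Q_J\setminus E_n$. If also $|J|\le k'-i-1$, then \eqref{eqn:quot} gives
\[
b(Q'_J)\le b(Q_J)+b(Q_{J\cup\{n\}})\le2M .
\]
So the induction hypothesis applies both to $(Q,i,M)$ and to $(Q',i+1,2M)$. By \eqref{eqn:sub} and Pascal's rule,
\begin{align*}
b_i(Q_{[n]})&\le b_i(Q_{[n-1]})+b_{i+1}(Q'_{[n-1]})\\
&\le M\sum_{j=0}^{k'-i}2^j\binom{n-1}j+2M\sum_{j=0}^{k'-i-1}2^j\binom{n-1}j
=M\sum_{j=0}^{k'-i}2^j\binom nj .
\end{align*}
The last assertion follows from $\binom nj\le n^j/j!$ and $e^2<8$.
\end{proof}

\subsection{Proof of Theorem \ref{the:main}}

\begin{proof}
Take $Q=L$ and
\[
E_j=L[V\cap S_j]\cup L[V\setminus S_j].
\]
A simplex lies in $Q_J$ exactly when all its vertices lie in the same basic $(\A_J,V)$-set. Thus $Q_J$ is the disjoint union of the complexes $L[X]$, where $X$ runs over the at most $2^{|J|}$ basic $(\A_J,V)$-sets. Each such $X$ is an $(\A,V)$-set, so Lemma~\ref{lem:model} applies to it. For $J=[n]$ we obtain
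\[
b_i(Q_{[n]})=\sum_{D\in\CC(\A,V)}b_i(D).
\]
For $|J|\le k'-i$ we obtain $b(Q_J)\le2^{k'-i}B$ from \eqref{eqn:B}. Now apply Proposition~\ref{prop:pascal} with $M=2^{k'-i}B$.
\end{proof}

\begin{example}
Let $V=[0,4]$ and $S_1=\{2\}$, and let $K$ have vertices $0,2,4$. Then $L$ is the path on $0,1,2,3,4$, and $E_1$ is $L$ without the two edges at $2$. Its three components are deformation retracts of the cells $[0,2)$, $\{2\}$ and $(2,4]$.
\end{example}

\subsection{Proof of Theorem \ref{the:boolean}}

A simplex of $L[X]$ may now have vertices with different patterns, so we sort the simplices by the patterns that occur on them.

\begin{proof}
For $J\subset[n]$, define the \emph{$J$-type} of a simplex $s\in L$ to be
\[
\{\lambda(v)\cap J\mid v\text{ is a vertex of }s\}.
\]
It has at most $\dim s+1$ elements and contains the $J$-type of every face of $s$. For a collection $U$ of subsets of $J$, let $L(J,U)$ be the set of simplices of $J$-type $U$, and let $V(J,U)=\{\x\in V\mid\lambda(\x)\cap J\in U\}$. Then
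\[
L(J,U)=L[V(J,U)]\setminus\bigcup_{u\in U}L[V(J,U\setminus\{u\})]
\]
is a relative complex. Remove these $|U|$ subcomplexes one at a time, applying \eqref{eqn:quot} to every term at each step. With Lemma~\ref{lem:model} and \eqref{eqn:B}, this gives
\begin{equation}
\label{eqn:small}
b(L(J,U))\le\sum_{U'\subset U}b(L[V(J,U')])\le2^{|U|}B\qquad\text{if }|J|\le k'.
\end{equation}

Write $X=V([n],\Sigma)$. The complex $L[X]$ is partitioned by the sets $L([n],U)$ with $U\subset\Sigma$. If we add them in order of increasing $|U|$, each partial union is a subcomplex. By Lemma~\ref{lem:model} and \eqref{eqn:mid}, $b(X)\le\sum_U b(L([n],U))$. It therefore suffices to fix $i\le k'$ and bound
\begin{equation}
\label{eqn:goal}
\sum_U b_i(L([n],U)),
\end{equation}
where $U$ runs over all collections of subsets of $[n]$.

Only those $U$ with $1\le|U|\le i+1$ contribute, since otherwise $L([n],U)$ contains no $i$-simplex. For such a $U$ there is a set $G\subset[n]$ with $|G|\le i$ on which the members of $U$ have distinct traces $u\cap G$. This is Bondy's lemma \cite{Bondy}. To prove it, start with $G=\emptyset$, and as long as two members have the same trace, add an index at which they differ. Each step increases the number of traces.

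Fix $G\subset[n]$ with $|G|\le i$, and a collection $W$ of at most $i+1$ subsets of $G$. For $G\subset H\subset[n]$, a \emph{lift} of $W$ to $H$ is a collection of subsets of $H$ that is mapped bijectively onto $W$ by $u\mapsto u\cap G$. Put $Q=L(G,W)$. Let $E_j$ be the subcomplex of $L$ formed by the simplices in which any two vertices $v,w$ with $\lambda(v)\cap G=\lambda(w)\cap G$ are both inside or both outside $S_j$. Then for all $J\subset[n]$,
\[
Q_J=\bigsqcup_{U\text{ a lift of }W\text{ to }G\cup J}L(G\cup J,U).
\]
All lifts have the same cardinality, so none contains another. Hence no simplex of one piece is a face of a simplex of another, and $C_*(Q_J)$ is the direct sum of the chain complexes of the pieces.

There are at most $2^{|J||W|}$ pieces. If $|J|\le k'-i$, then $|G\cup J|\le k'$, and \eqref{eqn:small} gives
\[
b(Q_J)\le2^{(|J|+1)|W|}B\le 2^{(k'+1)^2}B .
\]
By Proposition~\ref{prop:pascal}, the lifts of $W$ to $[n]$ together contribute
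\[
b_i(Q_{[n]})\le 8\cdot2^{(k'+1)^2}B\cdot n^{k'-i}
\]
to \eqref{eqn:goal}. Every contributing $U$ is such a lift for some pair $(G,W)$, and there are at most $(i+1)\,2^{2^i}n^i$ pairs. So \eqref{eqn:goal} is at most $B\cdot n^{k'}$ times a constant depending only on $k'$. Summing over $0\le i\le k'$ completes the proof.
\end{proof}

\section{Conclusion and open problems}

O-minimality has been used only to obtain a triangulation and to bound the topology of $k'$ sets at a time. The growth in $n$ then follows from a statement about finite simplicial complexes, Proposition~\ref{prop:pascal}.

We have not revisited the further results of \cite{Basu} on projections, cylindrical decompositions and Ramsey-type properties. The bound for projections is derived there from a spectral sequence of fibered products, and we do not know whether a direct argument in one simplicial model would give it. The question raised in \cite{Basu} about the combinatorial complexity of a single cell is also not addressed by our argument, which estimates only sums over all cells.

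\begin{thebibliography}{99}

\bibitem{ADHMS}
M.~Aschenbrenner, A.~Dolich, D.~Haskell, D.~Macpherson and S.~Starchenko, \emph{Vapnik--Chervonenkis density in some theories without the independence property, I}, Trans. Amer. Math. Soc. \textbf{368} (2016), 5889--5949.

\bibitem{Basu}
S.~Basu, \emph{Combinatorial complexity in o-minimal geometry}, Proc. London Math. Soc. (3) \textbf{100} (2010), 405--428; arXiv:math/0612050.

\bibitem{BP}
S.~Basu and L.~Parida, \emph{Bounds on the realizations of zero-nonzero patterns and sign conditions of polynomials restricted to varieties and applications}, arXiv:2411.11729.

\bibitem{BPR}
S.~Basu, R.~Pollack and M.-F.~Roy, \emph{On the Betti numbers of sign conditions}, Proc. Amer. Math. Soc. \textbf{133} (2005), 965--974.

\bibitem{Bondy}
J.~A.~Bondy, \emph{Induced subsets}, J. Combin. Theory Ser. B \textbf{12} (1972), 201--202.

\bibitem{Clutha}
M.~Clutha, \emph{Bounding Betti numbers of sets definable in o-minimal structures over the reals}, arXiv:1205.4276.

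\bibitem{Coste}
M.~Coste, \emph{An introduction to o-minimal geometry}, Istituti Editoriali e Poligrafici Internazionali, Pisa, 2000.

\bibitem{Dries}
L.~van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser. 248, Cambridge University Press, 1998.

\bibitem{EW}
M.~J.~Edmundo and A.~Woerheide, \emph{Comparison theorems for o-minimal singular (co)homology}, Trans. Amer. Math. Soc. \textbf{360} (2008), 4889--4912.

\bibitem{GV05}
A.~Gabrielov and N.~Vorobjov, \emph{Betti numbers of semialgebraic sets defined by quantifier-free formulae}, Discrete Comput. Geom. \textbf{33} (2005), 395--401.

\bibitem{GV09}
A.~Gabrielov and N.~Vorobjov, \emph{Approximation of definable sets by compact families, and upper bounds on homotopy and homology}, J. London Math. Soc. (2) \textbf{80} (2009), 35--54; arXiv:0710.3028.

\bibitem{Sauer}
N.~Sauer, \emph{On the density of families of sets}, J. Combin. Theory Ser. A \textbf{13} (1972), 145--147.

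\end{thebibliography}

\end{document}
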